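\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand\bC{{\mathbb C}}
\newcommand\bT{{\mathbb T}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fgl{\mathfrak{gl}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}

\title{An elementary proof of the weight-part equivalence\\ for tensor modules over $\End(V)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

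\begin{document}

\maketitle

\begin{abstract}
Let $V$ be a vector space with an infinite basis, and let $V_*\subseteq V^*$ be the span of the coordinate functionals. A. Chirvasitu proved, confirming a conjecture of I. Penkov and V. Serganova, that passing to the weight part is a tensor equivalence from tensor modules over $\End(V)$ to tensor modules over $\fsl(V,V_*)$. His proof relies on the structure theory of both categories and on a universal property. We give a short proof that uses only linear algebra. A single step of Gaussian elimination shows that a tensor belongs to a submodule if and only if its weight components do. The functor therefore identifies lattices of submodules, and the equivalence follows by regarding morphisms as graphs.
\end{abstract}

\tableofcontents

\section*{Introduction}

Penkov and Serganova \cite{PS} attach two Lie algebras to a non-degenerate pairing of infinite-dimensional complex vector spaces $V$ and $W$. The smaller one, $\fsl(V,W)$, consists of the traceless operators in $V\otimes W$. The larger one is the Mackey Lie algebra $\fgl^M(V,W)$ of all operators on $V$ whose transposes preserve $W$; for $W=V^*$ it is $\End(V)$. Each has a category $\bT$ of tensor modules, and by \cite[Theorems 5.1 and 7.9]{PS} these categories are all equivalent to the category $\bT_{\fsl(\infty)}$ of \cite{DPS,SS}.

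Suppose that $V$ and $W=V_*$ have dual bases, and put $\fg=\fsl(V,V_*)$. The diagonal matrices in $\fg$ form a local Cartan subalgebra $\fh$, and the sum $\Gamma^{\wt}_{\fh}(M)$ of the $\fh$-weight spaces of an $\End(V)$-module $M$ is a $\fg$-module. Let $\Gamma^{\wt}(M)$ be the intersection of these $\fg$-modules over all local Cartan subalgebras. The following was proposed in \cite[8.4]{PS}.

\begin{conjecture}
$\Gamma^{\wt}:\bT_{\End(V)}\to\bT_{\fg}$ is an equivalence of categories.
\end{conjecture}

Chirvasitu settled this by showing that $\Gamma^{\wt}_{\fh}$ is a tensor equivalence \cite[Theorem 1.1]{Chi}. That theorem, the first of the three results in his paper, is the subject of this note. His argument checks that $\Gamma^{\wt}_{\fh}$ is a left exact tensor functor respecting the pairings. It then appeals to the abstract equivalence of \cite{PS}, to the universal property of Sam and Snowden \cite[3.4.2]{SS}, and to the description of the injective objects and the morphisms between them (see \cite{DPS}).

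The proof below needs none of these results, nor any information about simple modules. Its one idea is that finitely many functionals on $V$ can be truncated to any sufficiently large finite set of coordinates by a single operator $\exp(a)$ with $a^2=0$. This operator and its inverse preserve every submodule, so truncation loses no information.

The closest earlier argument is that of Esposito and Penkov \cite[\S 3]{EP}. For $V$ of countable dimension, they show that weight part and closure give inverse bijections between the \emph{closed} subspaces of $V^{\otimes p}\otimes(V^{\otimes q})^*$ stable under diagonal matrices and the stable subspaces of $V^{\otimes p}\otimes V_*^{\otimes q}$. Using the description of morphisms in \cite{DPS}, they go on to prove a topological analogue of Chirvasitu's theorem. Our operation $P\mapsto\overline P$ is an algebraic version of their closure. What we add is that submodules of the uncompleted tensor products are closed automatically, in any dimension, and that the resulting lattice isomorphism already gives the whole theorem. Recovering morphisms from their graphs is a standard device.

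Section~\ref{se.main} contains the proof. In Section~\ref{se.other} we observe that it applies to other Mackey Lie algebras as well.

\section{The equivalence between \texorpdfstring{$\bT_{\End(V)}$}{TEnd(V)} and \texorpdfstring{$\bT_{\fg}$}{Tg}}\label{se.main}

Fix a basis $(v_i)_{i\in I}$ of $V$, where $I$ is an infinite set of any cardinality. The coordinate functionals $v_i^*$ span $V_*\subseteq V^*$. Write $E_{ij}=v_i\otimes v_j^*\in\End(V)$, so that $\fh$ is spanned by the $E_{ii}-E_{jj}$, and $\fg$ by $\fh$ and the $E_{ij}$ with $i\ne j$. An element $b\in\End(V)$ acts on $V^*$ by $w\mapsto -w\circ b$.

The letter $T$ always denotes a finite direct sum of $\End(V)$-modules of the form $(V^*)^{\otimes m}\otimes V^{\otimes n}$, and $T_0\subseteq T$ is the corresponding sum of the $\fg$-modules $V_*^{\otimes m}\otimes V^{\otimes n}$. For a subspace $A\subseteq T$ we put $A_0=A\cap T_0$. The category $\bT_{\End(V)}$ consists of the $\End(V)$-modules isomorphic to a subquotient of some $T$, and $\bT_{\fg}$ of the $\fg$-modules isomorphic to a subquotient of some $T_0$ (see \cite[\S 1]{CP}, and Remark~\ref{re.def} below). Morphisms are all module maps. By a tensor equivalence we mean a $\bC$-linear symmetric monoidal equivalence.

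\begin{theorem}[Chirvasitu]\label{th.main}
The functor $\Gamma=\Gamma^{\wt}_{\fh}$ is a tensor equivalence $\bT_{\End(V)}\to\bT_{\fg}$.
\end{theorem}

The conjecture follows in the same way as in \cite{Chi}.

\begin{corollary}
The functors $\Gamma^{\wt}$ and $\Gamma$ agree on $\bT_{\End(V)}$. In particular, the conjecture holds.
\end{corollary}
\begin{proof}
By \cite[Proposition 1.4]{PS}, every local Cartan subalgebra $\fh'$ of $\fg$ is the diagonal subalgebra for some pair of dual bases of $V$ and $V_*$. All objects of $\bT_{\fg}$ are therefore $\fh'$-weight modules. For $M\in\bT_{\End(V)}$ the theorem gives $\Gamma(M)\in\bT_{\fg}$, and so $\Gamma(M)\subseteq\Gamma^{\wt}_{\fh'}(M)$ for every $\fh'$.
\end{proof}

To prepare for the proof of the theorem, we define the weight components of an element of $T$. Let $\eps_i\in\fh^*$ be the $i$-th diagonal entry. The space $T_0$ has a basis of \emph{monomials}
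\[
v_{j_1}^*\otimes\cdots\otimes v_{j_m}^*\otimes v_{i_1}\otimes\cdots\otimes v_{i_n},
\quad\text{of weight}\quad
\eps_{i_1}+\cdots+\eps_{i_n}-\eps_{j_1}-\cdots-\eps_{j_m}.
\]
Because $I$ is infinite, the $\eps_i$ are linearly independent, so each such weight has a well-defined finite support in $I$.

Substituting $\sum_j w(v_j)v_j^*$ for each $w\in V^*$ expands any $x\in T$ as a formal, possibly infinite, combination of monomials. For a finite set $K\subset I$, let $V_K$ be the span of the $v_k$ with $k\in K$. We say that $K$ \emph{carries} $x$ if $x$ can be written with all of its $V$-tensorands in $V_K$. Every sufficiently large $K$ does. If $K$ carries $x$, then for each monomial occurring in $x$,
\begin{equation}\label{eq.supp}
\text{its weight is supported in $K$}\iff j_1,\dots,j_m\in K.
\end{equation}
In particular, only finitely many monomials of a given weight $\lambda\in\fh^*$ occur in $x$. The corresponding terms add up to an element $x^\lambda\in T_0$, which is zero if there are none. Computing monomial by monomial gives
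\begin{equation}\label{eq.shift}
(hx)^\lambda=\lambda(h)\,x^\lambda\quad(h\in\fh),
\qquad
(E_{ij}x)^\lambda=E_{ij}\,x^{\lambda-\eps_i+\eps_j}.
\end{equation}
For $x\in T_0$ the $x^\lambda$ are the usual weight components. A $\fg$-submodule of $T_0$, like any submodule of a weight module, contains such an $x$ if and only if it contains all the $x^\lambda$. The main point is that the same is true in $T$.

\begin{lemma}\label{le.closed}
Let $A\subseteq T$ be an $\End(V)$-submodule, and let $x\in T$. Then $x\in A$ if and only if $x^\lambda\in A$ for all $\lambda$.
\end{lemma}
\begin{proof}
Write $x$ so that its $V^*$-tensorands are among linearly independent functionals $w_1,\dots,w_r$, and choose $u_1,\dots,u_r\in V$ with $w_s(u_t)=\delta_{st}$. Let $K$ be any finite set that carries $x$ and is large enough that all $u_s$ lie in $V_K$. Put $w|_K=\sum_{k\in K}w(v_k)v_k^*$ and
\[
a=\sum_{s=1}^r u_s\otimes(w_s-w_s|_K)\in\End(V).
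\]
This operator kills $V_K$ and has image in $V_K$, so $a^2=0$. Thus $\exp(a)$ fixes $V_K$ pointwise and sends $w_s$ to $w_s-w_s\circ a=w_s|_K$.

The action of $a$ on $T$ is nilpotent, and its exponential applies $\exp(a)$ to every tensorand. By \eqref{eq.supp},
\[
\exp(a)\,x=\sum_{\supp\lambda\subseteq K}x^\lambda\in T_0.
\]
On $T$ both $\exp(a)$ and its inverse $\exp(-a)$ are polynomials in the action of $a$, so they preserve $A$. Hence $x\in A$ if and only if the displayed sum lies in the $\fg$-submodule $A_0$, that is, if and only if $x^\lambda\in A$ for all $\lambda$ supported in $K$. Since $K$ can be taken arbitrarily large, the lemma follows.
\end{proof}

The next lemma goes from $T_0$ back to $T$.

\begin{lemma}\label{le.closure}
If $P\subseteq T_0$ is a $\fg$-submodule, then
\[
\overline P=\{x\in T\ :\ x^\lambda\in P\text{ for all }\lambda\}
\]
is an $\End(V)$-submodule of $T$.
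\end{lemma}
\begin{proof}
The space $P$ is stable under every $E_{ij}$; for $i=j$ this is because $E_{ii}$ is a scalar on each weight space of $T_0$. By \eqref{eq.shift}, $\overline P$ is also stable under every $E_{ij}$.

Now take $x\in\overline P$, $b\in\End(V)$ and a weight $\lambda$ of $T_0$. Choose $K$ carrying $x$ and containing $\supp\lambda$, and write $b=b'+b''$ with $b'=\sum_{k\in K}b(v_k)\otimes v_k^*$. As $b'$ is a finite combination of the $E_{ij}$, we have $b'x\in\overline P$. The operator $b''$ kills $V_K$, and so maps $V^*$ to functionals vanishing on $V_K$. Hence $K$ carries $b''x$, and each monomial occurring in $b''x$ has a factor $v_j^*$ with $j\notin K$. By \eqref{eq.supp}, $(b''x)^\lambda=0$. Therefore $(bx)^\lambda=(b'x)^\lambda\in P$.
\end{proof}

Together, the two lemmas describe $\Gamma$ on objects and subobjects.

\begin{proposition}\label{pr.lattice}
Let $M=A/B$, where $B\subseteq A\subseteq T$ are $\End(V)$-submodules.
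\begin{itemize}
\item[\textup{(a)}] $\Gamma(M)$ is the image $A_0/B_0$ of $A_0$ in $M$.
\item[\textup{(b)}] The map $L\mapsto\Gamma(L)$ is an isomorphism from the lattice of $\End(V)$-submodules of $M$ to the lattice of $\fg$-submodules of $\Gamma(M)$.
\end{itemize}
\end{proposition}
\begin{proof}
(a) The image of $A_0$ is spanned by weight vectors. Conversely, suppose that the class of $x\in A$ has weight $\mu$. For $h\in\fh$, the element $hx-\mu(h)x$ lies in $B$, and by Lemma~\ref{le.closed} so do its components $(\lambda(h)-\mu(h))x^\lambda$. Hence $x^\lambda\in B$ for all $\lambda\neq\mu$. The same lemma now gives $x-x^\mu\in B$ and $x^\mu\in A_0$.

(b) Consider the order-preserving maps $C\mapsto C_0$ and $P\mapsto\overline P$ between $\End(V)$-submodules of $T$ and $\fg$-submodules of $T_0$; the second is well defined by Lemma~\ref{le.closure}. We have $\overline{C_0}=C$ by Lemma~\ref{le.closed}, and $(\overline P)_0=P$ because $P$ is the sum of its weight spaces. So these maps are inverse to each other, and they match the submodules between $B$ and $A$ with those between $B_0$ and $A_0$. By (a), $\Gamma(C/B)=C_0/B_0$ for $B\subseteq C\subseteq A$.
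\end{proof}

The rest is formal.

\begin{proof}[Proof of Theorem~\ref{th.main}]
By Proposition~\ref{pr.lattice}(a), the $\bC$-linear functor $\Gamma$ takes values in $\bT_{\fg}$. It is essentially surjective, since $P/Q\cong\Gamma(\overline P/\overline Q)$ for any $\fg$-submodules $Q\subseteq P\subseteq T_0$.

Let $M=A/B$ and $M'=A'/B'$ be subquotients of $T$ and $T'$. Taking graphs identifies the morphisms $M\to M'$ with the submodules of $M\oplus M'$ complementary to $M'$, and likewise for the morphisms $\Gamma(M)\to\Gamma(M')$. The functor $\Gamma$ sends the graph of $f$ to the graph of $\Gamma(f)$. By Proposition~\ref{pr.lattice}(b) applied to $M\oplus M'$, it is a lattice isomorphism, and so it maps the complements of $M'$ bijectively to the complements of $\Gamma(M')$. Thus $\Gamma$ is fully faithful.

Finally, $M\otimes M'$ is a quotient of $A\otimes A'\subseteq T\otimes T'$, and
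\[
(A\otimes A')_0=(A\otimes A')\cap(T_0\otimes T'_0)=A_0\otimes A'_0.
\]
By Proposition~\ref{pr.lattice}(a), $\Gamma(M\otimes M')=\Gamma(M)\otimes\Gamma(M')$ as subspaces of $M\otimes M'$. Also $\Gamma(\bC)=\bC$. Since these are equalities of subspaces, they are natural and respect the associativity, unit and symmetry constraints.
\end{proof}

\begin{remark}\label{re.def}
The categories are often described as consisting of the \emph{finite-length} subquotients of sums of copies of the tensor algebra on $V\oplus V^*$, respectively $V\oplus V_*$. Such a module is finitely generated, so it is a subquotient of some $T$, respectively $T_0$. By Proposition~\ref{pr.lattice}(b), $M$ and $\Gamma(M)$ have the same length. The proof thus covers this description too, without using the known fact that $T$ and $T_0$ have finite length. There is also an equivalent intrinsic description by annihilators \cite[\S\S 3.5, 7.3]{PS}, which plays no role here.
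\end{remark}

\section{The same equivalence for other Mackey Lie algebras}\label{se.other}

Let $V_*\subseteq W\subseteq V^*$, and let $\fl$ be a Lie algebra with $\fsl(V,W)\subseteq\fl\subseteq\fgl^M(V,W)$. Denote by $T_W\subseteq T$ the subspace obtained by putting $W$ in place of $V^*$, and by $\bT_{\fl}$ the category of $\fl$-subquotients of the various $T_W$. We then have the following, which includes the case $\fl=\fgl^M(V,V_*)$.

\begin{theorem}
The functor $\Gamma$ is a tensor equivalence $\bT_{\fl}\to\bT_{\fg}$.
\end{theorem}
\begin{proof}
The proof of Lemma~\ref{le.closed} uses only that $A$ is stable under $\fg$ and under the operators $a$. For $x\in T_W$ we can take all $w_s$ in $W$. Then $a$ is a square-zero element of $V\otimes W$, so $a\in\fsl(V,W)\subseteq\fl$. The lemma therefore holds for $\fl$-submodules of $T_W$ and elements $x\in T_W$. By Lemma~\ref{le.closure}, $\overline P\cap T_W$ is an $\fl$-submodule. With this in place of $\overline P$, the proofs of Proposition~\ref{pr.lattice} and Theorem~\ref{th.main} are unchanged.
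\end{proof}

\end{document}
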